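\documentclass[a4paper]{article}

\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[english]{babel}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tW}{\widetilde W_1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the tail of the derivative martingale limit\\ in a branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $Z$ be the limit of the derivative martingale in a nonarithmetic branching random walk satisfying the A\"{\i}d\'ekon--Chen conditions. A theorem of Buraczewski, Iksanov and Mallein asserts that $\E Z\1_{\{Z\le x\}}=\log x+{\rm const}+o(1)$ as $x\to\infty$ if, and only if, a certain moment condition holds. We give a short proof of the sufficiency. The necessity is false as stated, and we construct a counterexample. We prove the necessity under a third moment assumption, and we find an explicit criterion which is necessary and sufficient in all cases. We also show that $x\P\{Z>x\}\to1$ without any extra moment condition. The method is to integrate the Poisson equation for the Laplace transform of $Z$ and to apply Wiener's Tauberian theorem.
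\end{abstract}

\section{Introduction: a branching random walk and its two martingales}

Let $\cZ=\sum_{i=1}^N\delta_{X_i}$ be a point process on $\R$ with $\E N\in(1,\infty]$. The value $N=\infty$ is allowed. In the \emph{branching random walk} (BRW) driven by $\cZ$, one ancestor sits at the origin, and every individual places its children around its own position according to an independent copy of $\cZ$. We label the individuals by finite words $u=u_1\ldots u_n$ of positive integers, and write $|u|=n$ for the generation and $S(u)$ for the position of $u$. The first $n$ generations generate the $\sigma$-algebra $\F_n$.

We consider the boundary case with finite variance:
\begin{equation}\label{boundary}
\E\sum_{i=1}^Ne^{-X_i}=1,\qquad \E\sum_{i=1}^Ne^{-X_i}X_i=0,\qquad \sigma^2:=\E\sum_{i=1}^Ne^{-X_i}X_i^2<\infty .
\end{equation}
The sequences
\[
W_n:=\sum_{|u|=n}e^{-S(u)}\qquad\text{and}\qquad Z_n:=\sum_{|u|=n}e^{-S(u)}S(u)
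\]
are then martingales, called \emph{additive} and \emph{derivative}. The first converges to $0$ almost surely (a.s.), see \cite{Lyons}. In particular, $\inf_{|u|=n}S(u)\to\infty$ a.s.

Write $x_\pm:=\max(\pm x,0)$, $\log_+x:=\log\max(x,1)$ and $\tW:=\sum_{i=1}^Ne^{-X_i}(X_i)_+$. A\"{\i}d\'ekon \cite[Proposition A.3]{Aidekon} proved that, if
\begin{equation}\label{AC}
\E W_1(\log_+W_1)^2+\E\tW\log_+\tW<\infty,
\end{equation}
then $Z_n$ converges a.s.\ to a finite $Z\ge0$ with $\P\{Z>0\}>0$. Chen \cite{Chen} showed that \eqref{AC} cannot be weakened. Following Buraczewski, Iksanov and Mallein \cite{BIM}, we call \eqref{boundary} and \eqref{AC} together \emph{Condition $\cS$}. \emph{Condition $\cS_{\rm na}$} requires in addition that $\P\{\cZ(\R\setminus\delta\mathbb Z)>0\}>0$ for every $\delta>0$.

\section{Main results}

\subsection{Tail behavior of \texorpdfstring{$Z$}{Z}}

We begin with the leading order.

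\begin{theorem}\label{first}
Under Condition $\cS$, $\E Z\1_{\{Z\le x\}}\sim\log x$ as $x\to\infty$. Under Condition $\cS_{\rm na}$,
\begin{equation}\label{tail}
\lim_{x\to\infty}x\P\{Z>x\}=1.
\end{equation}
\end{theorem}

Our main concern is whether, for a finite constant $c$,
\begin{equation}\label{expansion}
\E Z\1_{\{Z\le x\}}=\log x+c+o(1),\qquad x\to\infty.
\end{equation}
Put $W_1^+:=\sum_{i=1}^Ne^{-X_i}\1_{\{X_i\ge0\}}$, $W_1^-:=W_1-W_1^+$, $X_{\min}:=\min_iX_i$ and
\[
\widehat W_1:=\sum_{i=1}^N(1+X_i-X_{\min})e^{X_{\min}-X_i}\1_{\{X_i<0\}}.
\]
\emph{Condition $\cS^\ast$} of \cite{BIM} consists of the three requirements
\begin{gather}
\E W_1^+(\log_+W_1^+)^3+\E\tW(\log_+\tW)^2<\infty,\label{A1}\\
\E W_1^-(\log_+ W_1^-)^3\1_{\{\widehat W_1>C_0\}}<\infty\quad\text{for some }C_0>0,\label{A2}\\
\E\sum_{i=1}^Ne^{-X_i}(X_i)_-^3<\infty.\label{A3}
\end{gather}
The main result of that paper, Theorem 2.2, states that under Condition $\cS_{\rm na}$ the expansion \eqref{expansion} is equivalent to Condition $\cS^\ast$ and entails \eqref{tail}. The `only if' half cannot be proved in this generality, because it is false. The correct statement is as follows.

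\begin{theorem}\label{main}
Assume Condition $\cS_{\rm na}$.

\noindent{\rm(a)} Condition $\cS^\ast$ implies \eqref{expansion}.

\noindent{\rm(b)} Suppose that \eqref{A3} holds, or that both \eqref{A1} and \eqref{A2} hold. Then \eqref{expansion} implies Condition~$\cS^\ast$.

\noindent{\rm(c)} The supposition in {\rm(b)} cannot be dropped: there is a BRW which satisfies Condition $\cS_{\rm na}$ and \eqref{expansion}, but not Condition $\cS^\ast$.
\end{theorem}

\subsection{A necessary and sufficient condition}

Theorem \ref{main} will be read off from an exact criterion, which involves the first generation only. Set
\[
Y:=e+W_1\log_+W_1+\tW,\qquad L:=\log Y
\]
and
\[
\Lambda(t):=\E\int_0^L(y\wedge t)(yW_1+Z_1)\dd y,\qquad t\ge0.
\]
Under Condition $\cS$ this integral converges absolutely, see Section \ref{sec:laplace}.

\begin{theorem}\label{criterion}
Assume Condition $\cS_{\rm na}$. Then \eqref{expansion} holds if, and only if, $\Lambda(t)$ has a finite limit as $t\to\infty$.
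\end{theorem}

\begin{remark}
1) Lemma \ref{moments} below shows that, under Condition $\cS$, Condition $\cS^\ast$ is equivalent to
\begin{equation}\label{simple}
\E W_1(\log_+W_1)^3+\E\tW(\log_+\tW)^2<\infty.
\end{equation}
In \cite{BIM}, \eqref{simple} appears as a sufficient condition only.

\noindent 2) The function $\Lambda$ is a difference of two nondecreasing functions, and Condition $\cS^\ast$ says precisely that both are bounded. In the counterexample both are unbounded, but their difference converges.
\end{remark}

Section \ref{sec:discussion} describes the method and its relation to earlier work. Sections \ref{sec:walk} and \ref{sec:poisson} contain two short lemmas on random walks. The theorems are proved in Section \ref{sec:proofs}.

\section{Discussion}\label{sec:discussion}

\subsection{Our approach}

As in Durrett and Liggett \cite{DL}, we study the function $D(x)=e^x(1-\E\exp(-e^{-x}Z))$. It solves a Poisson equation $\E D(x+\xi)-D(x)=G(x)$ with a centered $\xi$ and a nonnegative $G$. If the left-hand side were $\sigma^2D''(x)/2$, one would just integrate. Taylor's formula shows that this can be done for a random walk too:
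\[
\frac{\sigma^2}{2}\,\E D'(x+\eta)=\int_{-\infty}^xG(y)\dd y
\]
for an explicit random variable $\eta$. The left-hand side is an average of the tail function $x\mapsto e^x\P\{Z>e^x\}$ against a kernel whose Fourier transform has no zeros. Hence Wiener's theorem gives \eqref{tail} at once. A second integration gives the constant term. The only estimate of $G$ that we need is Lemma \ref{Glemma}, which is obtained by splitting one integral at the point $L$.

Apart from standard probability, we use the convergence of $W_n$ and $Z_n$ recalled above, the many-to-one formula, the finiteness of the mean ladder height, and Wiener's theorem. No result of \cite{BIM} is used.

\subsection{Comparison to earlier literature}

\noindent{\sc Earlier results}. The first claim of Theorem \ref{first} and the sufficiency in Theorem \ref{main}(a) are due to \cite{BIM}, and Theorem \ref{main}(b) is essentially what the necessity argument there establishes. Under stronger moment assumptions, the leading order goes back to \cite{DL,Liu}, and the order $1/x$ of the tail to \cite{Bur,Madaule}. We have not seen \eqref{tail} under Condition $\cS_{\rm na}$ alone, Theorem \ref{main}(c), or Theorem \ref{criterion} in the literature.

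The proof in \cite{BIM} is the only earlier one known to us. It rests on a representation of subharmonic functions of a killed random walk, which in turn uses the description of harmonic functions and the a priori bound from \cite{AM}. It also needs direct Riemann integrability and the key renewal theorem, Tauberian theorems for the de Haan class, and a long case analysis of $\int_0^\infty yG(y)\dd y$ based on the Lambert function. None of these is required here.

\smallskip
\noindent{\sc The gap in the necessity argument}. We refer to the arXiv version of \cite{BIM} of February 2020; the equivalence is quoted from the journal version in the same form in \cite{HRS}. In the notation of \cite{BIM}, Theorem 6.5 there gives
\[
D(x)-x=(\mu U(x)-x)+\E_xD(S_\tau)-\E_x\sum_{k=0}^{\tau-1}G(S_k),
\]
where the middle term always converges. The proof of Theorem 6.6 infers from the convergence of the left-hand side that the other two terms converge separately. However, $\mu U(x)-x$ and the last expectation may both tend to $+\infty$ and cancel. The $1$-stable limit theorems of \cite{BIM,HRS} assume Condition $\cS^\ast$ or \eqref{simple}, so this gap does not affect them.

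\smallskip
\noindent{\sc Borrowed ideas}. The functions $D$ and $G$ and the inequalities \eqref{QP} come from \cite{DL}. Killing at a barrier is the standard device of \cite{BK04,Aidekon}. A multiplicative martingale is used to identify the leading constant as in \cite{BK97,BIM}. Smoothing a tail and then removing the smoothing by monotonicity is familiar from Goldie \cite{Goldie}, and Wiener's theorem is a classical route to renewal theorems, see \cite{Karlin}. The law of $\eta$ is the centered equilibrium distribution of Stein's method \cite{PR}. The comparison with $\sqrt Y$, which we use for mixed logarithmic moments, is a known trick that appears, for instance, in \cite{HRS}.

\section{The associated random walk}\label{sec:walk}

From now on Condition $\cS$ is in force. We write $\E[\,\cdot\,;A]$ for the expectation over an event $A$, and $C$ for finite positive constants which depend only on the law of $\cZ$ and on $C_0$.

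Define the law of $\xi$ by $\E h(\xi)=\E\sum_{i=1}^Ne^{-X_i}h(X_i)$ for measurable $h\ge0$. Then $\E\xi=0$ and $\E\xi^2=\sigma^2$. Moreover $\sigma^2>0$, for otherwise all the $X_i$ vanish and $\E N=1$. Under Condition $\cS_{\rm na}$ the law of $\xi$ is not carried by any $\delta\mathbb Z$.

Let $(S_n)_{n\ge0}$ be the random walk with $S_0=0$ and steps distributed as $\xi$. The many-to-one formula \cite[Theorem 1.1]{Shi} says that, for measurable $h\ge0$,
\[
\E\sum_{|u|=n}e^{-S(u)}h\big(S(u_1),\ldots,S(u_1\ldots u_n)\big)=\E h(S_1,\ldots,S_n).
\]
We shall need one standard bound.

\begin{lemma}\label{killed}
For all $x\in\R$ and $n\ge0$, we have $\E[x+S_n;\ \min_{0\le j\le n}(x+S_j)>0]\le C(1+x_+)$.
\end{lemma}

\begin{proof}
We may take $x>0$. Let $\tau:=\inf\{j:x+S_j\le0\}$. By optional stopping,
\[
\E[x+S_n;\tau>n]=x-\E[x+S_\tau;\tau\le n]\le\E(-S_\tau).
\]
Now $-S_\tau$ is the first value in $[x,\infty)$ of the renewal process of descending ladder heights. Its steps have finite mean because $\sigma^2<\infty$, see \cite[Section XVIII.5]{Feller}. Wald's identity and the elementary renewal theorem give $\E(-S_\tau)\le C(1+x)$.
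\end{proof}

\section{Integrating a Poisson equation}\label{sec:poisson}

Put $k(z):=\E(\xi-z)_+$ for $z\ge0$ and $k(z):=\E(\xi-z)_-$ for $z<0$. Then $\int_\R k(z)\dd z=\sigma^2/2$. Let $\eta$ be a random variable with density $2k/\sigma^2$. Since $\E\xi=0$, Taylor's formula with integral remainder and Fubini's theorem give
\begin{equation}\label{taylor}
\E I(x+\xi)-I(x)=\int_\R I''(x+z)k(z)\dd z=\frac{\sigma^2}2\,\E I''(x+\eta)
\end{equation}
for every $I\in C^2(\R)$ such that $I''$ is nonnegative or bounded.

\begin{lemma}\label{integrate}
{\rm(a)} Let $K\ge0$ be a nondecreasing $C^1$ function which is integrable on $(-\infty,0]$ and grows at most linearly. Then
\[
\int_{-\infty}^x\big(\E K(y+\xi)-K(y)\big)\dd y=\frac{\sigma^2}2\,\E K'(x+\eta)<\infty,\qquad x\in\R.
\]
{\rm(b)} Under Condition $\cS_{\rm na}$, the characteristic function of $\eta$ has no real zeros.
\end{lemma}

\begin{proof}
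For (a), apply \eqref{taylor} to $I(x)=\int_{-\infty}^xK(y)\dd y$, which grows at most quadratically. For (b), take $I(x)=e^{\ii tx}$ with $t\ne0$. This yields $\E e^{\ii t\eta}=2(1-\E e^{\ii t\xi})/(\sigma t)^2$, which is nonzero because the law of $\xi$ is not carried by $(2\pi/t)\mathbb Z$.
\end{proof}

We shall combine the lemma with the following classical result \cite[Chapter XII]{Hardy}.

\medskip
\noindent\textbf{Wiener's Tauberian theorem.} \emph{Let $T$ be a bounded measurable function on $\R$, and let $\zeta$ be a random variable which has a density and whose characteristic function has no real zeros. If $\E T(x+\zeta)\to\kappa$ as $x\to\infty$, then $\E T(x+\zeta')\to\kappa$ for every random variable $\zeta'$ with a density.}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Decomposition of \texorpdfstring{$Z$}{Z}}

Let $W_n(u)$, $Z_n(u)$ and $Z(u)$ be the copies of $W_n$, $Z_n$ and $Z$ built from the descendants of $u$, with positions measured from $S(u)$. Given $\F_n$, the variables $Z(u)$, $|u|=n$, are independent and distributed as $Z$.

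\begin{lemma}\label{decomposition}
We have $\E(Z\wedge e^x)\le C(1+x_+)$ for $x\in\R$, and $Z=\sum_{|u|=n}e^{-S(u)}Z(u)$ a.s.\ for $n\ge1$.
\end{lemma}

\begin{proof}
The bound is trivial for $x\le0$. Fix $x>0$ and let $A_x$ be the event that all individuals ever born lie in $(-x,\infty)$. By Doob's inequality, $\P(A_x^c)\le\P\{\sup_nW_n\ge e^x\}\le e^{-x}$.

For $m\ge0$, let $R_{m,n}\ge0$ be the sum of $e^{-S(u)}(x+S(u))$ over those $u$ with $|u|=n$ and $u_1>m$ which lie in $(-x,\infty)$ together with all their ancestors. On $A_x$ we have, a.s.\ as $n\to\infty$,
\[
R_{m,n}=Z_n+xW_n-\sum_{i\le m\wedge N}e^{-X_i}\big(Z_{n-1}(i)+(x+X_i)W_{n-1}(i)\big)\ \to\ Z-\sum_{i\le m\wedge N}e^{-X_i}Z(i).
\]
We bound $\E R_{m,n}$ by conditioning on $\F_1$ and using the many-to-one formula and Lemma \ref{killed}. Fatou's lemma then gives
\[
\E\Big[\Big|Z-\sum_{i\le m\wedge N}e^{-X_i}Z(i)\Big|;A_x\Big]\le C\,\E\sum_{m<i\le N}e^{-X_i}(1+x+|X_i|).
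\]
The case $m=0$ shows that $\E(Z\wedge e^x)\le\E[Z;A_x]+1\le C(1+x)$. Letting $m\to\infty$ and then $x\to\infty$ proves the decomposition for $n=1$. The general case follows by iteration.
\end{proof}

\subsection{The Laplace transform}\label{sec:laplace}

Let $\phi(s):=\E e^{-sZ}$ and, for $x\in\R$,
\[
D(x):=e^x(1-\phi(e^{-x})),\qquad T(x):=e^x\P\{Z>e^x\},\qquad G(x):=\E D(x+\xi)-D(x).
\]
Let $\theta$ be the logarithm of a standard exponential variable, independent of everything else. Then $\E e^{\ii t\theta}=\Gamma(1+\ii t)\neq0$ for real $t$, and $\E\theta=-\gamma$, where $\gamma$ is Euler's constant. From $D(x)=\int_0^\infty\exp(-te^{-x})\P\{Z>t\}\dd t$ we obtain
\begin{equation}\label{DT}
D(x)=\E(Z\wedge e^{x+\theta})=\E\int_{-\infty}^{x+\theta}T(v)\dd v,\qquad D'(x)=\E T(x+\theta)\ge0.
\end{equation}
Thus $D$ is smooth and nondecreasing, $0\le D(x)\le e^x$, and $D(x)\le C(1+x_+)$ by Lemma \ref{decomposition}. Since $\E Z\1_{\{Z\le e^x\}}=\E(Z\wedge e^x)-T(x)$, we also have
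\begin{equation}\label{transfer}
\E Z\1_{\{Z\le e^x\}}=D(x)-T(x)-\E\int_0^\theta T(x+v)\dd v.
\end{equation}

The variables $Y$ and $L\ge1$ have the following properties:
\begin{equation}\label{Y}
\E YL<\infty,\qquad W_1\vee\tW\le Y,\qquad (X_i)_-\le\log_+W_1\le L,\qquad LW_1\le2Y.
\end{equation}
The first is a restatement of \eqref{AC}, and the next two are immediate. For the last, use $L\le2\log W_1$ if $W_1\ge\sqrt Y$, and $L\le2\sqrt Y$ otherwise. It follows that $|yW_1+Z_1|\le5Y$ for $0\le y\le L$, so that $\Lambda$ is well defined.

\begin{lemma}\label{Glemma}
The function $G$ is nonnegative, $\int_0^\infty G(y)\dd y<\infty$, and for $y>0$
\[
G(y)=\E\Big[\sum_{i=1}^Ne^{-X_i}D(y+X_i);\,y<L\Big]+\varepsilon(y),\qquad\text{where}\quad\int_0^\infty(1+y)|\varepsilon(y)|\dd y<\infty.
\]
\end{lemma}

\begin{proof}
Put $q_i:=1-\phi(e^{-y-X_i})$, $Q:=\sum_iq_i$ and $\Pi:=1-\prod_i(1-q_i)$, so that $e^yQ=\sum_ie^{-X_i}D(y+X_i)$. We have $\E D(y+\xi)=e^y\E Q$ by the definition of $\xi$, and $D(y)=e^y\E\Pi$ by Lemma \ref{decomposition}. Hence $G(y)=e^y\E(Q-\Pi)$. Since $1-e^{-Q}\le\Pi\le Q$,
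\begin{equation}\label{QP}
0\le Q-\Pi\le Q^2.
\end{equation}
Thus $G\ge0$. Also $0\le\Pi\le1$, whence
\[
|\varepsilon(y)|=e^y\big|\E[Q-\Pi;\,y\ge L]-\E[\Pi;\,y<L]\big|\le e^y\,\E[Q^2;\,y\ge L]+e^y\,\P\{y<L\}.
\]
For $y>0$, the linear bound on $D$ and \eqref{Y} give
\[
e^yQ\le C\big((1+y)W_1+\tW\big)\le CY(1+y/L)\le CY\big(1+(y-L)_+\big).
\]
Recalling that $e^L=Y$, we get
\[
\int_L^\infty(1+y)e^yQ^2\dd y\le CY\int_0^\infty(1+L+v)(1+v)^2e^{-v}\dd v\le CYL,
\]
while $\int_0^L(1+y)e^y\dd y=YL$ and $\int_0^Le^yQ\dd y\le CYL$. It remains to take expectations.
\end{proof}

\subsection{Proof of Theorem \ref{first}}

Let $\zeta:=\eta+\theta$, with independent summands. By Lemma \ref{integrate}(a), \eqref{DT} and Lemma \ref{Glemma},
\begin{equation}\label{key}
\E T(x+\zeta)=\E D'(x+\eta)=\frac2{\sigma^2}\int_{-\infty}^xG(y)\dd y\ \uparrow\ \kappa,\qquad x\to\infty,
\end{equation}
for some $\kappa\in[0,\infty)$. As $e^{-x}T(x)$ is nonincreasing, $T(x)\,\E[e^\zeta;\zeta\le0]\le\E T(x+\zeta)\le\kappa$. Since $\P\{\zeta\le0\}>0$, the function $T$ is bounded. By \eqref{DT}, $D$ is Lipschitz.

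Averaging \eqref{key} over $x\in[0,t]$ gives $t^{-1}\E(D(t+\eta)-D(\eta))\to\kappa$. The expectation differs from $D(t)-D(0)$ by at most $C\,\E(|\eta|\wedge t)=o(t)$. Hence $D(t)/t\to\kappa$, and so $-\log\phi(e^{-t})=(\kappa+o(1))te^{-t}$. By Lemma \ref{decomposition} and because $\inf_{|u|=n}S(u)\to\infty$,
\[
e^{-Z}=\lim_{n\to\infty}\E(e^{-Z}\mid\F_n)=\lim_{n\to\infty}\prod_{|u|=n}\phi(e^{-S(u)})=e^{-\kappa Z}\quad\text{a.s.}
\]
Since $\P\{Z>0\}>0$, we conclude that $\kappa=1$. Now \eqref{transfer} gives $\E Z\1_{\{Z\le e^x\}}=D(x)+O(1)\sim x$, which is the first claim.

Under Condition $\cS_{\rm na}$ the characteristic function of $\zeta$ has no real zeros, by Lemma \ref{integrate}(b). Wiener's theorem and \eqref{key} show that $\delta^{-1}\int_x^{x+\delta}T(v)\dd v\to1$ for each $\delta>0$. By the monotonicity of $e^{-x}T(x)$,
\[
\frac{e^{-\delta}}{\delta}\int_x^{x+\delta}T(v)\dd v\le T(x)\le\frac{e^{\delta}}{\delta}\int_{x-\delta}^xT(v)\dd v.
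\]
Letting $x\to\infty$ and then $\delta\to0$ yields $T(x)\to1$, which is \eqref{tail}. \qed

\subsection{Proof of Theorem \ref{criterion}}

Put $f(x):=D(x)-x_+$. This function is Lipschitz, and $0\le f\le1$ on $(-\infty,0]$. Since $T$ is bounded and $T(x)\to1$, formulae \eqref{DT} and \eqref{transfer} give
\[
f'(x)\to0\qquad\text{and}\qquad \E Z\1_{\{Z\le e^x\}}=x+f(x)+\gamma-1+o(1),\qquad x\to\infty.
\]
So we have to show that $f$ has a finite limit at $+\infty$ if, and only if, $\Lambda$ has one.

\smallskip
\noindent{\sc The second integration}. By \eqref{key} with $\kappa=1$ and the definition of $\eta$,
\begin{equation}\label{fprime}
\frac{\sigma^2}2\,\E f'(x+\eta)=\frac{\sigma^2}2\big(\E D'(x+\eta)-1+\P\{\eta\le-x\}\big)=-\int_x^\infty\big(G(y)-k(-y)\big)\dd y.
\end{equation}
For $y>0$ we have $k(-y)=\E\sum_ie^{-X_i}(y+X_i)_-$, and the sum vanishes on $\{y\ge L\}$ by \eqref{Y}. As $D(z)-z_-=z+f(z)$, Lemma \ref{Glemma} gives
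\[
G(y)-k(-y)=\E[yW_1+Z_1;\,y<L]+\rho(y)+\varepsilon(y),\qquad \rho(y):=\E\Big[\sum_{i=1}^Ne^{-X_i}f(y+X_i);\,y<L\Big].
\]
The first two terms are at most $C\,\E[Y;\,y<L]$ in absolute value, so all three are integrable on $(0,\infty)$. Integrating \eqref{fprime} over $x\in[s,t]$, where $0\le s\le t$, we arrive at
\begin{equation}\label{second}
\frac{\sigma^2}2\,\E\big(f(t+\eta)-f(s+\eta)\big)+\Lambda(t)-\Lambda(s)=-\int_0^\infty(y\wedge t-y\wedge s)\big(\rho(y)+\varepsilon(y)\big)\dd y.
\end{equation}

\smallskip
\noindent{\sc The case of bounded $f$}. If $f$ is bounded, then $\int_0^\infty y|\rho(y)|\dd y\le C\,\E W_1L^2<\infty$ by \eqref{Y}. Hence, for $s=0$, the right-hand side of \eqref{second} has a finite limit as $t\to\infty$. Further, $\E f(t+\eta)-f(t)\to0$ by bounded convergence, because $f'(x)\to0$. Therefore $\sigma^2f(t)/2+\Lambda(t)$ has a finite limit, and $f$ converges if, and only if, $\Lambda$ does.

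If $f$ converges, then it is bounded. If $\Lambda$ converges, then it is bounded too, being continuous. So it only remains to prove the next claim.

\smallskip
\noindent{\sc If $\Lambda$ is bounded, then so is $f$}. Choose $a>0$ such that
\[
6\sigma^{-2}\,\E[YL;\,L>a]\le1/4\qquad\text{and}\qquad\P\{|\eta|>a\}\le1/8.
\]
Fix $h>0$ and put $\omega:=\sup\{|f(t)-f(s)|:s,t\in\R,\ |t-s|\le h\}$, which is finite. The constants $C$ below do not depend on $h$. We have $|f(x)|\le1+\omega+\omega x_+/h$ for all $x$, whence
\[
(y\wedge h)\,|f(y+X_i)|\le(1+\omega)\big(2y+(X_i)_+\big),\qquad y>0.
\]
Let $a\le s\le t\le s+h$. Then $0\le y\wedge t-y\wedge s\le(y\wedge h)\1_{\{y>a\}}$, so $\rho$ contributes to \eqref{second} at most
\[
(1+\omega)\,\E[L^2W_1+L\tW;\,L>a]\le3(1+\omega)\,\E[YL;\,L>a]
\]
in absolute value. The contributions of $\Lambda$ and $\varepsilon$ are bounded. Consequently,
\[
\big|\E\big(f(t+\eta)-f(s+\eta)\big)\big|\le C+\omega/4.
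\]
The increments $f(t+\eta)-f(s+\eta)$ and $f(t)-f(s)$ always differ by at most $2\omega$. On $\{|\eta|\le a\}$ they differ by at most $C$, since $f$ is Lipschitz. Hence
\[
|f(t)-f(s)|\le C+\omega/2.
\]
As $f$ is bounded on $(-\infty,a]$, this inequality extends, with a larger $C$, to all real $s\le t\le s+h$. Thus $\omega\le2C$ for every $h$, and $f$ is bounded. \qed

\subsection{Proof of Theorem \ref{main}(a,b)}

We have $\Lambda=\Lambda_+-\Lambda_-$, where the functions
\[
\Lambda_\pm(t):=\E\int_0^L(y\wedge t)\sum_{i=1}^Ne^{-X_i}(y+X_i)_\pm\dd y
\]
are finite and nondecreasing. Denote their limits at infinity by $\lambda_\pm\in[0,\infty]$.

\begin{lemma}\label{moments}
{\rm(i)} Condition \eqref{A3} is equivalent to $\lambda_-<\infty$.

\noindent{\rm(ii)} Conditions \eqref{A1} and \eqref{A2} together imply $\lambda_+<\infty$.

\noindent{\rm(iii)} The inequality $\lambda_++\lambda_-<\infty$ implies \eqref{simple}, and \eqref{simple} implies Condition $\cS^\ast$.
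\end{lemma}

\begin{proof}
(i) Since $(X_i)_-\le L$, we have $\int_0^Ly(y+X_i)_-\dd y=(X_i)_-^3/6$.

(ii) For $V\ge0$ and $p\in\{2,3\}$, comparing $V$ with $\sqrt Y$ gives $VL^p\le8V(\log_+V)^p+CY$. Hence \eqref{A1} and \eqref{A2} imply
\[
\E\big(W_1^+L^3+\tW L^2+W_1^-L^3\1_{\{\widehat W_1>C_0\}}\big)<\infty.
\]
This bounds the contribution to $\lambda_+$ of all $X_i\ge0$, and of all $X_i<0$ on $\{\widehat W_1>C_0\}$. Suppose now that $\widehat W_1\le C_0$ and $b:=-X_{\min}>0$. Then $e^b\le W_1$ and $b\le L$. Since $(y+X_i)_+\le(1+(y-b)_+)(1+X_i+b)$,
\[
\int_0^Ly\sum_{i:\,X_i<0}e^{-X_i}(y+X_i)_+\dd y\le C_0e^bL\int_0^L\big(1+(y-b)_+\big)\dd y\le C_0(W_1L^2+YL).
\]
Here we used $(L-b)^2/2\le e^{L-b}$. The right-hand side is integrable by \eqref{Y}.

(iii) The map $(p,q)\mapsto\int_0^1v|pv+q|\dd v$ is a norm on $\R^2$. By the equivalence of norms, $L^2(L+|x|)\le C\int_0^Ly|y+x|\dd y$ for all $x\in\R$. Therefore
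\[
\E(W_1L^3+\tW L^2)\le C(\lambda_++\lambda_-),
\]
which gives \eqref{simple} because $W_1\vee\tW\le Y$. Finally, \eqref{simple} plainly implies \eqref{A1} and \eqref{A2}, and it implies \eqref{A3} because $(X_i)_-\le\log_+W_1$.
\end{proof}

Under Condition $\cS^\ast$ both $\lambda_+$ and $\lambda_-$ are finite. Then $\Lambda$ converges, and Theorem \ref{criterion} yields (a). In the setting of (b), one of $\lambda_\pm$ is finite, and \eqref{expansion} forces $\Lambda$ to converge. Hence both are finite, and Condition $\cS^\ast$ follows from (iii). \qed

\subsection{Proof of Theorem \ref{main}(c)}

For $t\ge L$, the integral under the expectation in $\Lambda(t)$ equals $L^2(2LW_1+3Z_1)/6$. For every $t$, it is at most $5tYL$ in absolute value. So $\Lambda$ has a finite limit whenever
\begin{equation}\label{test}
\E L^2|2LW_1+3Z_1|<\infty\qquad\text{and}\qquad\lim_{t\to\infty}t\,\E[YL;\,L>t]=0.
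\end{equation}
We construct a point process in which $2LW_1$ and $3Z_1$ nearly cancel.

For a small $\delta>0$ and $n\ge2$, let
\[
p_n:=\frac{\delta}{8^nn^4\log n},\qquad p:=\sum_{n\ge2}p_n,\qquad\alpha:=\sum_{n\ge2}p_n8^n,\qquad\beta:=\sum_{n\ge2}p_n8^nn\log4.
\]
On an event $E_n$ of probability $p_n$, let $\cZ$ consist of $2^n$ points, all located at $-n\log4$. With the remaining probability $1-p$, let it consist of two independent normal points with mean $m$ and variance $s^2$, where
\[
\frac{s^2}2:=\log\frac{2(1-p)}{1-\alpha}-\frac\beta{1-\alpha},\qquad m:=s^2+\frac\beta{1-\alpha}.
\]
As $\delta\to0$, the first expression tends to $\log2$, so it is positive for small $\delta$. These choices give $2(1-p)e^{-m+s^2/2}=1-\alpha$. Hence
\[
\E W_1=\alpha+(1-\alpha)=1,\qquad\E Z_1=-\beta+(1-\alpha)(m-s^2)=0.
\]
Also $N\ge2$, the process is nonarithmetic, and $\sigma^2<\infty$ because $\sum_np_n8^nn^2<\infty$.

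On the Gaussian event $Y$ has moments of all orders, so only the events $E_n$ matter for \eqref{AC} and \eqref{test}. On $E_n$ we have $W_1=8^n$, $\tW=0$, $Z_1=-8^nn\log4$ and $Y=e+8^nn\log8$. Consequently $L=n\log8+O(\log n)$ and
\[
2LW_1+3Z_1=2\cdot8^n(L-n\log8)=O(8^n\log n).
\]
It follows that
\[
\E[YL;E_n]\le\frac C{n^2\log n}\qquad\text{and}\qquad\E\big[L^2|2LW_1+3Z_1|;E_n\big]\le\frac C{n^2}.
\]
The first bound gives \eqref{AC}, so Condition $\cS_{\rm na}$ holds. It also gives the second part of \eqref{test}, since $L\le Cn$ on $E_n$ and $t\sum_{n>t/C}(n^2\log n)^{-1}\to0$. The second bound gives the first part of \eqref{test}. By Theorem \ref{criterion}, the expansion \eqref{expansion} holds. On the other hand,
\[
\E\sum_{i=1}^Ne^{-X_i}(X_i)_-^3\ge\delta(\log4)^3\sum_{n\ge2}\frac1{n\log n}=\infty,
\]
so Condition $\cS^\ast$ fails. \qed

\end{document}
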